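\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\name}[1]{\textsf{#1}}
\newcommand{\La}[2]{\mathsf{La}^{#1}(#2)}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}

\title{The Lasserre Hierarchy Simulates Dynamic Programming\\
for Independent Set and Knapsack with Conflicts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Karlin, Mathieu and Nguyen showed that the Lasserre hierarchy closes the
integrality gap of \name{Knapsack}, and asked how it behaves on other easy
problems. We give a general answer for \name{Independent Set}. On every
$n$-vertex graph, if some pure dynamic program with $s$ operations computes the
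maximum weight of an independent set, then
$\mathrm{poly}(\log n,1/\eps)\cdot\log s$ rounds of Lasserre, applied to the
edge relaxation, have gap at most $1+\eps$. Nothing is assumed about the graph
or about the structure of the dynamic program. The theorem extends to
approximate dynamic programs, and it remains true when polylogarithmically many
arbitrary knapsack constraints are added. Thus polylogarithmically many rounds
give an approximation scheme on intersection graphs of polygons, on graphs
without long induced paths, and on graphs of bounded mim-width. Conversely, a
Lasserre lower bound on a graph is a lower bound for all pure dynamic programs
on that same graph. The analogue for covering problems is false: the cut
relaxation of \name{Spanning Tree} keeps a gap of $2-\eps$ for
$\Omega(\sqrt n)$ rounds.
\end{abstract}

\section{Introduction}

Most approximation schemes for packing problems are dynamic programs. The
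designer finds a way to cut an instance into parts that barely interact, shows
that few such cuts have to be tried, and combines the best solutions of the
parts. The cuts come from the structure of the problem: a tree decomposition,
a closed curve in the plane, the neighborhood of an induced path.

Lift-and-project hierarchies are not told about any such structure. They take a
linear program and strengthen it mechanically, with $n^{O(t)}$ variables after
$t$ rounds. A gap that survives many rounds is often offered as evidence that a
problem is hard. This evidence is only as good as the performance of the
hierarchy on problems that are easy.

Karlin, Mathieu and Nguyen~\cite{KMN} made this test on \name{Knapsack}. The
Sherali--Adams hierarchy fails it, whereas $t$ rounds of Lasserre have gap at
most $t/(t-1)$. They suggested that Lasserre lower bounds may reflect the true
difficulty of a problem, and proposed to study further easy problems, among them
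\name{Spanning Tree}.

Instead of testing one problem at a time, we compare the hierarchy with a whole
algorithmic technique. If dynamic programming succeeds on an instance, for
whatever reason, must Lasserre succeed as well? We use the standard model of
\emph{pure} dynamic programming: an arbitrary circuit of $\max$ and $+$ gates
whose inputs are the weights. The circuit may depend on the instance in any way,
and need not be efficiently constructible. Our results are as follows.

\begin{itemize}
\item Lasserre simulates every pure dynamic program for \name{Independent Set}.
If an $n$-vertex graph has a circuit of size $s$ that is exact, or has
approximation ratio $1+\eps/\log(n/\eps)$, then the gap is $1+O(\eps)$ after
$O(\eps^{-4}\log^6(n/\eps)\log s)$ rounds. A circuit of constant ratio $\rho$
gives gap $(1+\eps)\rho^{O(1/\gamma)}$ after $O(n^{\gamma}\log s)$ rounds, for
all fixed $\eps,\gamma\in(0,1)$ (Theorem~\ref{thm:main}).

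The statement holds graph by graph. Several quasi-polynomial algorithms, found
by unrelated geometric and structural arguments, are therefore all matched by
one relaxation, which sees only the edges of the graph
(Corollary~\ref{cor:classes}). In the other direction, a constant gap after $t$
rounds forces every exact pure dynamic program for that graph to perform
$2^{t/\mathrm{polylog}\,n}$ operations (Corollary~\ref{cor:lower}).

\item The simulation survives the addition of $d$ arbitrary knapsack constraints,
at the cost of a factor $\mathrm{poly}(d)$ in the number of rounds. The circuit
does not have to handle these constraints. The edge constraints can also be
replaced by any number of knapsack constraints on cliques of the graph, provided
that feasible sets induce sparse subgraphs.

\item The simulation fails for covering problems. On a family of
\name{Spanning Tree} instances with $n$ edges and linear-size dynamic programs,
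the cut relaxation has gap $2-\eps$ after $\Omega(\sqrt n)$ rounds
(Theorem~\ref{thm:tree}).
\end{itemize}

Semidefiniteness is essential in the first result. The complete graph has a
circuit of size $O(n)$, while $t$ rounds of Sherali--Adams leave a gap of
$n/(t+1)$. The factor $\log s$ is also needed: every graph has a circuit of size
$2^{O(n)}$, and some graphs have a constant gap after $\Omega(n)$ rounds of
Lasserre~\cite{Sch}.

The difficulty in the proof is that a circuit promises something only about real
solutions, and a Lasserre solution need not be a mixture of real solutions. We
first reweight the Lasserre solution so that a small sample from its marginals
is nearly an independent set. We run the circuit on this sample and cut its
computation into a few pieces. There are only $O(s^2)$ possible pieces, so the
cut that works for the sample also works for the marginals themselves. We then
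recurse on the pieces.

\subsection{Related Work}

Sherali--Adams is exact for \name{Independent Set} on graphs of bounded
treewidth~\cite{BO}, and gives an approximation scheme on minor-free
graphs~\cite{MM}. The decomposition theorem of~\cite{KMN} lets Lasserre
condition on a large set of variables when few of them can equal one. These
results need a separator that is small, or that meets every solution in few
items. A general circuit provides neither. A dynamic program can be rewritten as
a linear program~\cite{MRC}, but that linear program is built from the dynamic
program. Lee, Raghavendra and Steurer~\cite{LRS} proved that Lasserre is optimal
among small semidefinite relaxations of constraint satisfaction problems; their
comparison is between worst cases over all instances. We know of no earlier
theorem that compares Lasserre with all dynamic programs on each instance.

Lasserre is known to fail on some easy minimization problems, including
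\name{Min Knapsack} and scheduling problems~\cite{KLM17,KLM20,VVW}. Our
\name{Spanning Tree} example uses the weakness of the hierarchy on a single
covering constraint, exhibited in~\cite{KLM20}, together with the
symmetrization and Markov inequality argument of Nisan and Szegedy~\cite{NS}.

Circuits over $(\max,+)$ as a model of dynamic programming go back to Jerrum and
Snir~\cite{JS82}; approximating circuits are studied in~\cite{JS20}. Cutting
such a circuit into balanced pieces is the usual first step of a lower bound,
and Korhonen~\cite{Kor} used the resulting graph separations for
\name{Independent Set}. Our reweighting lemma adapts the entropy argument of
Barak, Kelner and Steurer~\cite{BKS} for polynomials with nonnegative
coefficients, which is a relative of correlation rounding~\cite{BRS,RT}.
Sampling from an \emph{optimal} solution to find a separator is the basis of the
geometric approximation schemes in~\cite{AHW,PLW}.

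\section{Preliminaries}

\subsection{Packing programs}

A \emph{packing program} $K$ on a set $V$ of $n\ge2$ items is a system of
constraints $\sum_v a_vx_v\le b$ on $x\in[0,1]^V$, with all $a_v,b\ge0$. A set of
items is \emph{feasible} if its indicator vector satisfies $K$. Given weights
$w\ge0$, we write $z=\sum_v w_vx_v$, and $\OPT(K)$ is the maximum weight of a
feasible set.

We single out $d\ge0$ constraints as \emph{global} and call the others
\emph{local}. We fix a graph $G$ on $V$ and a number $\Delta$ such that
\begin{itemize}
\item the support of every local constraint is a clique of $G$; and
\item every set that satisfies the local constraints induces a subgraph of $G$
that can be oriented with all out-degrees at most $\Delta$.
\end{itemize}
The main example has one local constraint $x_u+x_v\le1$ for each edge of $G$,
and then $\Delta=0$. For $d=0$ this is the \emph{edge relaxation} of
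\name{Independent Set}, and for $d\ge1$ it is $d$-dimensional \name{Knapsack}
with conflict graph $G$.

Sets $X_1,X_2,\ldots\subseteq V$ are \emph{separated} if they are pairwise
disjoint and no edge of $G$ joins two of them. The support of a local constraint
meets at most one member of a separated family.

A \emph{restriction} of $K$ is obtained by deleting items, deleting global
constraints, and lowering right-hand sides to other nonnegative values. The same
$G$ and $\Delta$ serve for every restriction. For a feasible set $T$ and a set
$X$ disjoint from $T$, let $K[X,T]$ be the restriction with item set $X$, no
global constraints, and each local right-hand side lowered by the amount that
$T$ uses.

\subsection{The Lasserre hierarchy}

We reduce polynomials by the rule $x_v^2=x_v$, and write
$x_I=\prod_{v\in I}x_v$. A moment vector $(y_I)$ is identified with the linear
functional $L(x_I)=y_I$.

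\begin{definition}[\cite{Las,Lau}]
Let $K$ be given by linear constraints $g\ge0$. Then $\La{t}{K}$ is the set of
linear functionals $L$ on polynomials of degree at most $2t$ such that
$L(1)=1$, $L(x_I)\in[0,1]$, $L(p^2)\ge0$ whenever $\deg p\le t$, and
$L(p^2g)\ge0$ for every constraint $g$ whenever $\deg p\le t-1$.
\end{definition}

We say that $L$ \emph{fixes} $T$ if $L(x_vf)=L(f)$ for all $v\in T$ and all $f$
of degree less than $2t$.

\begin{lemma}\label{lem:basic}
Let $K$ be a packing program and $L\in\La{t}{K}$.
\begin{enumerate}
\item If $|I|\le t-1$ and $L(x_I)>0$, then $I$ is feasible.
\item If $q$ has nonnegative coefficients, $\deg q\le a<t$ and $L(q^2)>0$, then
$f\mapsto L(q^2f)/L(q^2)$ belongs to $\La{t-a}{K}$.
\item If $L$ fixes $T$, then $T$ is feasible, and for every $X$ disjoint from $T$
the restriction of $L$ to the variables of $X$ belongs to $\La{t}{K[X,T]}$.
\end{enumerate}
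\end{lemma}
\begin{proof}
Let $g=b-\sum_va_vx_v$ be a constraint. Part 1 follows from
$0\le L(x_I^2g)\le(b-\sum_{v\in I}a_v)L(x_I)$. In part 2, the semidefinite
conditions for $p$ are those of $L$ for $qp$. The new moments are nonnegative,
and they are at most $1$ by the Cauchy--Schwarz inequality. For part 3, let $g'$
be obtained from $g$ by setting the variables of $T$ to $1$ and those outside
$T\cup X$ to $0$. Then
$L(p^2g')=L(p^2g)+\sum_{v\notin T\cup X}a_vL((px_v)^2)\ge0$. The case
$X=\emptyset$, $p=1$ shows that $T$ is feasible.
\end{proof}

\subsection{Pure dynamic programs}

A \emph{circuit} is a directed acyclic graph with one output gate. Each input
gate is labeled by a weight $w_v$ or by $0$, and each other gate takes the
maximum or the sum of two earlier gates. The \emph{size} $s\ge2$ is an upper
bound on the number of gates. Let $\alpha(w)$ be the maximum weight of an
independent set of $G$.

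\begin{definition}
A circuit $C$ has \emph{ratio} $\rho\ge1$ for $G$ if
$\alpha(w)/\rho\le C(w)\le\alpha(w)$ for all $w\ge0$.
\end{definition}

A \emph{parse tree} at a gate $g$ is a rooted tree whose nodes are labeled by
gates. The root is labeled $g$. A node labeled by a sum gate has two children,
one for each input of the gate. A node labeled by a maximum gate has one child,
labeled by either input. Nodes labeled by input gates are leaves. The value
$C(w)$ is the largest total weight of the leaves of a parse tree at the output.
Taking $w$ to be the indicator of a vertex, or of the two ends of an edge, in
the inequality $C(w)\le\alpha(w)$ shows that
\begin{equation}\label{eq:sound}
\text{the vertices at the leaves of a parse tree at the output are distinct and
pairwise nonadjacent.}
\end{equation}

\section{Lower bound for the Lasserre hierarchy for \name{Spanning Tree}}

We first show why the rest of the paper is about packing. The cut relaxation of
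\name{Spanning Tree} requires $\sum_{e\in F}x_e\ge1$ for every cut $F$.

\begin{theorem}\label{thm:tree}
For every $\eps>0$ and $t\ge1$ there is a cycle with parallel edges, having
$O_\eps(t^2)$ edges of unit cost, on which the $t$-th level of the Lasserre
hierarchy for the cut relaxation has gap at least $2-\eps$.
\end{theorem}
\begin{proof}
Let $R\ge3$ be an integer, $a=R/(R-1)$ and $N=2R^2t^2$. Let $P$ be a univariate
polynomial of degree at most $t$ and $M=\max_{[0,N]}|P|$. By Markov's
inequality, $|P'|\le2t^2M/N=M/R^2$ on $[0,N]$. Every point of $[0,N]$ is within
distance $R$ of one of the integers $R,\ldots,N$, so
$|P(0)|\le M\le a\max_{k\in\{R,\ldots,N\}}|P(k)|$. By duality there are numbers
$\lambda_R,\ldots,\lambda_N$ with $\sum_k|\lambda_k|\le a$ and
$P(0)=\sum_k\lambda_kP(k)$ for all such $P$. Hence
$P(0)^2\le a\sum_k|\lambda_k|P(k)^2$.

Choose $x\in\{0,1\}^N$ as follows. With probability $a|\lambda_k|/(2k-1)$, take
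a uniformly random vector with $|x|=k$ ones; otherwise take $x=0$. These
probabilities sum to at most $a^2/(2R-1)<1$, and $\E|x|\le a^3/2$. If
$\deg p\le t$, the average of $p$ over the vectors with $k$ ones is a polynomial
$P(k)$ of degree at most $t$, and the average of $p^2$ is at least $P(k)^2$.
Therefore
\begin{equation}\label{eq:half}
\E\big[p^2\,(|x|-\tfrac12)\big]\ \ge\
\tfrac a2\sum_k|\lambda_k|P(k)^2-\tfrac12P(0)^2\ \ge\ 0 .
\end{equation}

Replace each edge of a cycle of length $R$ by a bundle of $N$ parallel edges.
Choose the variables of the bundles independently as above, and let $L$ be the
expectation. A cut consists of at least two whole bundles. Applying
\eqref{eq:half} to each of them, with the other bundles held fixed, shows that
$L$ belongs to the $t$-th level. Its cost is at most $Ra^3/2$, while a spanning
tree costs $R-1$. The ratio tends to $2$ as $R$ grows.
\end{proof}

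For arbitrary costs, these instances are solved by a $(\min,+)$ circuit of
linear size: take the minimum in each bundle, and try all ways to omit one
bundle.

\section{A decomposition theorem for the Lasserre hierarchy}

From now on, $K$ is a packing program with graph $G$ and parameter $\Delta$, and
$C$ is a circuit of size $s$ and ratio $\rho$ for $G$. We show that, at the cost
of a few rounds, a Lasserre solution can be split into an integral part and
separated parts of small value. The first two lemmas concern the circuit, and
the third concerns the hierarchy.

For a gate $g$, let $X_g$ be the set of vertices that occur at a leaf of some
parse tree at $g$. A \emph{$(g,h)$-context} is a parse tree at $g$ with the
subtree of one node labeled $h$ removed. Let $X_{g,h}$ be the set of vertices
that occur at a remaining leaf of some $(g,h)$-context. Let $\mathcal X$ be the
family of all sets $X_g$ and $X_{g,h}$, so that $|\mathcal X|\le2s^2$.

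\begin{lemma}[cutting a computation]\label{lem:cut}
Let $k\ge2$ and $u\in\mathbb R_{\ge0}^V$ with $u(V)\le1$. There are at most $6k$
separated sets $X_i\in\mathcal X$ and numbers $0\le a_i\le u(X_i)$ such that
$\sum_ia_i=C(u)$ and, for each $i$, either $a_i\le1/k$ or $|X_i|=1$.
\end{lemma}
\begin{proof}
Take a parse tree at the output whose leaves have total weight $C(u)\le1$. Call
a node \emph{heavy} if the leaves of its subtree weigh more than $1/k$. We
divide the leaves among disjoint \emph{pieces} of the tree, each of which is a
subtree or a context. If the root is not heavy, the whole tree is the only
piece.

Otherwise the heavy nodes form a tree containing the root. Let $\ell$ be the
number of heavy nodes with no heavy child. Their subtrees are disjoint, so
$\ell<k$. Such a node is either a leaf, which we make a piece, or a sum node, in
which case we make the subtrees of its two children pieces. This gives at most
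$2\ell$ pieces.

There are $\ell-1$ nodes with two heavy children. The nodes with exactly one
heavy child therefore form at most $2\ell-1$ maximal paths. Define the
\emph{side weight} of such a node as the weight of the subtree of its other
child, or $0$ if it has no other child. It is at most $1/k$. Cut each path
greedily into segments of total side weight at most $1/k$. Two consecutive
segments have total side weight greater than $1/k$, so a path of side weight $a$
yields at most $2ka+1$ segments. A segment together with its side subtrees is a
context, which we make a piece. This gives at most $2k+2\ell-1$ more pieces.

Let $a_i$ be the weight of the leaves in the $i$-th piece. Let $X_i=X_g$ if the
piece is a parse tree at $g$, and $X_i=X_{g,h}$ if it is a $(g,h)$-context. Then
$\sum_ia_i=C(u)$, and $a_i\le u(X_i)$ by \eqref{eq:sound}. Also $a_i\le1/k$
unless the piece is a single leaf, and then $|X_i|=1$.

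Finally, let $v\in X_i$ and $v'\in X_j$ with $i\ne j$. Replace the $i$-th piece
by one of the same type that contains $v$, and the $j$-th piece by one of the
same type that contains $v'$. The result is again a parse tree at the output. By
\eqref{eq:sound}, $v$ and $v'$ are distinct and nonadjacent.
\end{proof}

For $\nu\in\mathbb R_{\ge0}^V$, let $e(\nu)=\sum\nu(v)\nu(v')$, where the sum is
over ordered pairs of adjacent vertices. In the next lemma $\nu$ need not give
much mass to any independent set.

\begin{lemma}[from a sample to a measure]\label{lem:sample}
Let $k\ge2$, $0<\delta<1$ and $m=\lceil18k^2\delta^{-2}\ln(7s^2)\rceil$. Suppose
that $\nu(V)\le1$ and $e(\nu)\le\delta/m$. There are separated sets $X_i$ and
numbers $0\le b_i\le\nu(X_i)$ such that
$\sum_ib_i\ge\nu(V)/\rho-3\delta$ and, for each $i$, either $b_i\le1/k$ or
$|X_i|=1$.
\end{lemma}
\begin{proof}
Draw $m$ independent samples, each equal to $v$ with probability $\nu(v)$ and
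blank with probability $1-\nu(V)$. Let $\hat\nu(v)$ be the fraction of samples
equal to $v$. By Hoeffding's inequality, each of the conditions
\[
\hat\nu(V)\ge\nu(V)-\delta,\qquad
\hat\nu(X)\le\nu(X)+\frac{\delta}{6k}\quad(X\in\mathcal X)
\]
fails with probability at most $\exp(-m\delta^2/(18k^2))\le1/(7s^2)$. So they all
hold with probability at least $4/7$. The expected number of adjacent pairs of
samples is at most $m^2e(\nu)/2\le\delta m/2$. So with probability at least
$1/2$ there are at most $\delta m$ such pairs. Fix an outcome with all these
properties.

Discard one sample from each adjacent pair, and let $u(v)$ be the number of
remaining samples equal to $v$, divided by $m$. Then $u\le\hat\nu$, the support
of $u$ is independent, and $u(V)\ge\nu(V)-2\delta$. Hence
$C(u)\ge u(V)/\rho\ge\nu(V)/\rho-2\delta$. Apply Lemma~\ref{lem:cut} to $u$, and
put $b_i=\min\{a_i,\nu(X_i)\}$. Since $a_i\le\hat\nu(X_i)$, we have
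$b_i\ge a_i-\delta/(6k)$. Summing over at most $6k$ indices finishes the proof.
\end{proof}

This is our only use of the inequality $C(w)\ge\alpha(w)/\rho$. Since $C$ is
homogeneous, it is enough for that inequality to hold on integer weights of
total at most $m$ with independent support.

For a functional $L$ with $L(z)>0$, define the probability distribution
$\mu_L(v)=w_vL(x_v)/L(z)$. We now arrange that two independent samples from this
distribution are rarely adjacent.

\begin{lemma}[reweighting]\label{lem:reweight}
Let $K'$ be a restriction of $K$, and let $S$ be a set of items of which every
feasible set of $K'$ contains at most $\sigma$. Let $r\ge1$, $t\ge2r+2$,
$0<\delta<1$, and $L\in\La{t}{K'}$ with $L(z)>0$. There is
$L'\in\La{t-2r}{K'}$ that fixes a set $T$ and satisfies
$L'(z)\ge(1-\delta)L(z)$ and
\[
e\big(\mu_{L'}|_{V\setminus T}\big)+\mu_{L'}(S\setminus T)\ \le\
\frac{2\ln n+4\Delta+\sigma}{\delta r}.
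\]
\end{lemma}
\begin{proof}
Put $R=2r+1$ and $M_i=L(z^i)$. Both $p\mapsto L(p^2)$ and
$p\mapsto L(zp^2)=\sum_vw_vL((x_vp)^2)$ are positive semidefinite forms on
polynomials of degree at most $r$. Cauchy--Schwarz, applied to consecutive
powers of $z$, gives $M_i^2\le M_{i-1}M_{i+1}$ for $1\le i\le2r$. Since $M_0=1$
and $M_1>0$, all these moments are positive, and $M_R/M_{R-1}\ge L(z)$.

Choose a random sequence of items, with repetitions allowed, by
\[
\Pr[v_1,\ldots,v_R]=w_{v_1}\cdots w_{v_R}\,L(x_{v_1}\cdots x_{v_R})/M_R .
\]
Its law is invariant under permutations of the positions. By
Lemma~\ref{lem:basic}, the set $I=\{v_1,\ldots,v_R\}$ is always feasible.

For $0\le j<2r$, let $\tau=(v_1,\ldots,v_j)$ and $T=\{v_1,\ldots,v_j\}$. Let
$\mu_\tau$ be the law of $v_{j+1}$ given $\tau$, which is also the law of
$v_{j+2}$ given $\tau$. Put
\[
q_j=e(\mu_\tau|_{V\setminus T}),\qquad
\Phi_j=q_j+\mu_\tau(S\setminus T).
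\]
We claim that
\begin{equation}\label{eq:sum}
\sum_{j=0}^{2r-1}\E\,\Phi_j\le2\ln n+4\Delta+\sigma .
\end{equation}

First, $\sum_j\E\,\mu_\tau(S\setminus T)$ is the expected number of positions
$j+1\le 2r$ at which an element of $S$ appears for the first time. It is at most
$\sigma$.

Next, let $A_j$ be the event that $v_{j+1}$ and $v_{j+2}$ are adjacent and both
lie outside $T$. Orient $G[I]$ with out-degrees at most $\Delta$, in a way that
depends only on the set $I$, and let $N^+(v)$ denote the out-neighbors of $v$. By
symmetry,
\[
\Pr[A_j]\le2\Pr[v_{j+1}\in N^+(v_{j+2})\setminus T]
=2\Pr[v_{j+1}\in N^+(v_R)\setminus T].
\]
Each member of $N^+(v_R)$ has only one first appearance, so
$\sum_j\Pr[A_j]\le2\Delta$.

Given $\tau$, let $P$ be the joint law of $(v_{j+1},v_{j+2})$ and
$Q=\mu_\tau\times\mu_\tau$, so that $Q(A_j)=q_j$. The inequality
$\mathrm{KL}(P\|Q)\ge\E_Pf-\ln\E_Q\exp(f)$, with $f=-\mathbf 1_{A_j}$, gives
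$\mathrm{KL}(P\|Q)\ge q_j/2-P(A_j)$. Let $h_j$ be the conditional entropy of
$v_{j+1}$ given $v_1,\ldots,v_j$. The average of $\mathrm{KL}(P\|Q)$ over $\tau$
is the conditional mutual information of $v_{j+1}$ and $v_{j+2}$, which equals
$h_j-h_{j+1}$ by symmetry. Thus
$\E q_j\le2(h_j-h_{j+1})+2\Pr[A_j]$. Summing, and using $h_0\le\ln n$, proves
\eqref{eq:sum}.

Fix one of the $r$ even values of $j$ for which
$\E\,\Phi_j\le(2\ln n+4\Delta+\sigma)/r$. For each $\tau$ of positive
probability, define
\[
L_\tau(f)=\frac{L(x_Tz^{2r-j}f)}{L(x_Tz^{2r-j})}.
\]
The denominator is positive, because $L(x_Tz^{2r-j+1})>0$ and, by
Cauchy--Schwarz, $L(x_Jx_v)>0$ implies $L(x_J)>0$. The polynomial $x_Tz^{2r-j}$
is the square of $x_Tz^{r-j/2}$, which has degree at most $2r$. So
$L_\tau\in\La{t-2r}{K'}$ by Lemma~\ref{lem:basic}. Moreover $L_\tau$ fixes $T$,
and $\mu_{L_\tau}=\mu_\tau$. Since
$\Pr[\tau]=w_{v_1}\cdots w_{v_j}L(x_Tz^{R-j})/M_R$, we get
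\[
\E\,\frac1{L_\tau(z)}
\le\sum_\tau\frac{w_{v_1}\cdots w_{v_j}L(x_Tz^{2r-j})}{M_R}
=\frac{M_{R-1}}{M_R}\le\frac1{L(z)} .
\]
By Markov's inequality, $L_\tau(z)\ge(1-\delta)L(z)$ with probability at least
$\delta$. Among these outcomes, one has $\Phi_j\le\E\,\Phi_j/\delta$. Take
$L'=L_\tau$ for this outcome.
\end{proof}

With $m$ as in Lemma~\ref{lem:sample}, put
\[
r(k,\delta,\sigma)=\big\lceil m\,(2\ln n+4\Delta+\sigma)/\delta^2\big\rceil
=O\big(k^2\delta^{-4}(\log n+\Delta+\sigma)\log s\big).
\]

\begin{theorem}[decomposition]\label{thm:decomp}
Let $K'$, $S$ and $\sigma$ be as in Lemma~\ref{lem:reweight}. Let $k\ge2$,
$0<\delta<1$, $r=r(k,\delta,\sigma)$, $t\ge2r+2$, and $L\in\La{t}{K'}$ with
$L(z)>0$. There are $L'\in\La{t-2r}{K'}$ fixing a set $T$, separated sets $X_i$
of items of $K'$ disjoint from $S\cup T$, and numbers $\beta_i\ge0$ such that,
with $B=L'(z)$,
\begin{itemize}
\item $B\ge(1-\delta)L(z)$ and $w(T)+\sum_i\beta_i\ge(1/\rho-4\delta)B$;
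\item $\beta_i\le\sum_{v\in X_i}w_vL'(x_v)$ for each $i$; and
\item for each $i$, either $\beta_i\le B/k$ or $|X_i|=1$.
\end{itemize}
\end{theorem}
\begin{proof}
Take $L'$ and $T$ from Lemma~\ref{lem:reweight}, and write $\mu=\mu_{L'}$. Let
$\nu$ be the restriction of $\mu$ to the items of $K'$ outside $S\cup T$. By the
choice of $r$, we have $e(\nu)\le\delta/m$ and $\nu(V)\ge1-\mu(T)-\delta$. Apply
Lemma~\ref{lem:sample}. Intersect each $X_i$ with the support of $\nu$, discard
the empty sets, and put $\beta_i=Bb_i$. The last two properties are immediate.
As $L'$ fixes $T$, we have $w(T)=B\mu(T)$, and so
\[
\frac{w(T)+\sum_i\beta_i}{B}\ge\mu(T)+\frac{1-\mu(T)-\delta}{\rho}-3\delta
\ge\frac1\rho-4\delta. \qedhere
\]
\end{proof}

\section{Upper bound for the Lasserre hierarchy for packing programs}

Fix an integer $k\ge2$ and $0<\eps\le1/20$, and let
$D=\lceil\log_k(n^2/\eps)\rceil$. We begin with programs that have only local
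constraints.

\begin{lemma}\label{lem:local}
There is $t_1=O\big(k^2\rho^4D^5\eps^{-4}(\log n+\Delta)\log s\big)$, with
$t_1\ge2$, such that the following holds. For every restriction $K'$ of $K$
without global constraints, all weights $w\ge0$, and every $L\in\La{t_1}{K'}$,
\[
L(z)\le(1+2\eps)\rho^D\,\OPT(K').
\]
\end{lemma}
\begin{proof}
Let $\delta=\eps/(10\rho D)$, $r=r(k,\delta,0)$ and $t_1=2rD+2$. Put
\[
\theta=(1-\delta)\Big(\frac1\rho-4\delta\Big)\ge\frac{1-\eps/(2D)}{\rho}.
\]
Fix $\omega>0$. We prove the following claim by induction on $j\ge0$.

\medskip
\noindent\emph{Let $K''$ be a restriction without global constraints whose items
all weigh at least $\omega$, and let $L\in\La{2rj+2}{K''}$. If
$0\le b\le\min\{L(z),k^j\omega\}$, then $\OPT(K'')\ge\theta^jb$.}
\medskip

We may assume $b>0$. For $j=0$, some item has $L(x_v)>0$. It is feasible by
Lemma~\ref{lem:basic}, and its weight is at least $\omega\ge b$.

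For $j\ge1$, apply Theorem~\ref{thm:decomp} with $S=\emptyset$. Let
$\lambda=(1-\delta)b/B\le1$. By Lemma~\ref{lem:basic}, $L'$ restricts to a member
of $\La{2r(j-1)+2}{K''[X_i,T]}$, and its value there is at least
$\lambda\beta_i$. If $\beta_i\le B/k$, then
$\lambda\beta_i\le b/k\le k^{j-1}\omega$, and the induction hypothesis gives a
feasible set $J_i$ of $K''[X_i,T]$ of weight at least
$\theta^{j-1}\lambda\beta_i$. Otherwise $X_i=\{v\}$ with
$0<\beta_i\le w_vL'(x_v)$, and $J_i=\{v\}$ is such a set by
Lemma~\ref{lem:basic}. The set $T$ is feasible, and every local constraint meets
at most one $X_i$. Hence $T\cup\bigcup_iJ_i$ is feasible for $K''$. Its weight is
at least
\[
\theta^{j-1}\lambda\Big(w(T)+\sum_i\beta_i\Big)
\ge\theta^{j-1}\lambda\Big(\frac1\rho-4\delta\Big)B=\theta^jb .
\]
This proves the claim.

Now let $L\in\La{t_1}{K'}$ with $L(z)>0$. Let $W$ be the largest weight of an
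item with $L(x_v)>0$, so that $W\le\OPT(K')$. Put $\omega=\eps W/n$ and delete
the items lighter than $\omega$. The remaining value $b$ of $L$ satisfies
$L(z)-\eps W\le b\le nW\le k^D\omega$. By the claim,
$L(z)\le(\theta^{-D}+\eps)\OPT(K')$. Finally,
$\theta^{-D}\le\rho^D/(1-\eps/2)\le(1+\eps)\rho^D$.
\end{proof}

To restore the global constraints, we split the solution once more, into parts
so small that $d$ of them can be discarded.

\begin{theorem}\label{thm:main}
Let $K$ be a packing program on $n$ items with $d$ global constraints, graph $G$
and parameter $\Delta$. Suppose that $G$ has a circuit of size $s$ and ratio
$\rho$. Let $k\ge2$ be an integer, $0<\eps\le1/20$ and
$D=\lceil\log_k(n^2/\eps)\rceil$. There is
\[
t\le k^2\cdot\mathrm{poly}(\rho,d,\Delta,\log n,1/\eps)\cdot\log s
\]
such that, for all weights $w\ge0$, the integrality gap of $\La{t}{K}$ is at most
$(1+20\eps)\rho^{D+1}$. When $d=0$, one can take
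$t=O\big(k^2\rho^4D^5\eps^{-4}(\log n+\Delta)\log s\big)$.
\end{theorem}
\begin{proof}
The case $d=0$ is Lemma~\ref{lem:local}. Otherwise, let
\[
\Gamma=(1+2\eps)\rho^D,\qquad k_0=\lceil d\rho/\eps^2\rceil,\qquad
\delta_0=\eps/\rho,\qquad t=t_1+2r(k_0,\delta_0,k_0).
\]
Let $L\in\La{t}{K}$ with $L(z)>0$, and write $\OPT=\OPT(K)$. A feasible set
contains fewer than $k_0$ items of $S=\{v:w_v>\OPT/k_0\}$. Apply
Theorem~\ref{thm:decomp} with this $S$ and with parameters $k_0$ and $\delta_0$.
We obtain $L'\in\La{t_1}{K}$, $T$, $X_i$, $\beta_i$ and $B\ge(1-\eps)L(z)$. If
$B<\Gamma\cdot\OPT$ we are done, so assume $B\ge\Gamma\cdot\OPT$.

Put $p=B/(\Gamma k_0)$. Every item of every $X_i$ weighs at most
$\OPT/k_0\le p$. In particular $\beta_i\le B/k_0$ for all $i$, including those
with $|X_i|=1$.

Let $y^i=(L'(x_v))_{v\in X_i}$. The vector $y^i/\Gamma$ lies in the convex hull
of the feasible sets of $K[X_i,T]$. Indeed, this hull is downward closed in the
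nonnegative orthant, so a nonnegative point outside it is separated from it by
nonnegative weights. For $y^i/\Gamma$ this would contradict
Lemmas~\ref{lem:basic} and~\ref{lem:local}. After mixing in the empty set, we
obtain a distribution on the feasible sets of $K[X_i,T]$ whose marginals are at
most $y^i$ and whose expected weight is exactly $\beta_i/\Gamma\le p$.

We next make all sets in this distribution light. Let $P=p/\eps$. Since items
weigh at most $P$, every set $J$ of weight more than $3P$ can be partitioned into
at most $w(J)/P$ sets with weights in $[P,3P]$. Replace $J$ by these sets, giving
each of them the probability of $J$. The marginals are unchanged, and the total
mass is now at most $1+p/P=1+\eps$. Divide all masses by $1+\eps$ and put the
remainder on the empty set. Let $\mathcal J_i$ be the support of the new
distribution. Its members weigh at most $3P$, and the expected weight is
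$\beta_i/((1+\eps)\Gamma)$.

Consider the linear program that chooses a distribution on each $\mathcal J_i$
and maximizes the total expected weight, subject to the $d$ global constraints
holding in expectation after $T$ is added. The distributions above are feasible
for it, because $L'$ satisfies the global constraints and fixes $T$. This program
has one equation for each $i$ and $d$ further constraints. In an optimal basic
solution, therefore, all but at most $d$ of the distributions are concentrated on
a single set. Take these sets together with $T$, and take nothing from the other
$X_i$.

The resulting set satisfies the global constraints. It satisfies the local
constraints because the $X_i$ are separated. Since
$3dP\le3\eps B/(\rho\Gamma)$, we conclude that
\[
\OPT\ \ge\ w(T)+\frac{\sum_i\beta_i}{(1+\eps)\Gamma}-3dP
\ \ge\ \Big(\frac{1-4\eps}{1+\eps}-3\eps\Big)\frac{B}{\rho\Gamma}
\ \ge\ (1-9\eps)\frac{L(z)}{\rho\Gamma}.
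\]
The theorem follows, as $(1+2\eps)/(1-9\eps)\le1+20\eps$.
\end{proof}

The bounds in the introduction are the cases $k=2$ and
$k=\lceil n^{\gamma/3}\rceil$. We close with one consequence in each direction.

\begin{corollary}\label{cor:classes}
Fix $\eps>0$. Polylogarithmically many rounds of Lasserre reduce the gap of the
edge relaxation of weighted \name{Independent Set} to $1+\eps$, even with
polylogarithmically many additional knapsack constraints, on each of the
following classes:
\begin{enumerate}
\item graphs of polylogarithmic mim-width or tree-independence number;
\item graphs with no induced path on $\ell$ vertices, for any fixed $\ell$;
\item intersection graphs of simple polygons in the plane with $n^{O(1)}$ corners
in total, and in particular of rectangles.
\end{enumerate}
\end{corollary}
\begin{proof}
We use the following known algorithms. Each of them recurses over subproblems
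determined by the unweighted instance, and combines their values by maxima and
sums, so it unrolls into a circuit. For width $b$, the dynamic programs
of~\cite{BTV,BV} and~\cite{DMS} are exact and have size $n^{O(b)}$. For graphs
with no induced path on $\ell$ vertices, the branching algorithms
of~\cite{GL,PPR} are exact and have size $2^{\mathrm{polylog}\,n}$. For polygons,
the algorithm of~\cite{AHW} has ratio $1+\eta$ and size
$2^{\mathrm{poly}(\log n,1/\eta)}$. Its initial rounding of the weights is
needed only in the analysis, where it bounds the depth of the recursion. Take
$\eta=\eps/\log(n/\eps)$. In all cases, apply Theorem~\ref{thm:main} with $k=2$
and $\Delta=0$, and rescale $\eps$.
\end{proof}

\begin{corollary}\label{cor:lower}
Fix $\eps>0$. Suppose that, for some weights, the edge relaxation of an
$n$-vertex graph $G$ has gap greater than $1+\eps$ after $t$ rounds of Lasserre.
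Then every exact circuit for $G$ has size $2^{\Omega(t/\log^6n)}$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with $\rho=1$, $k=2$ and $d=\Delta=0$.
\end{proof}

\section{Conclusion}

The success of Lasserre on \name{Knapsack} is part of a general phenomenon. For
pairwise conflicts together with a few knapsack constraints, polylogarithmically
many rounds give an approximation scheme whenever the conflict graph has an
accurate pure dynamic program of quasi-polynomial size. In this setting a
Lasserre lower bound does certify difficulty outside the hierarchy.
Theorem~\ref{thm:tree} shows that no such conclusion can be drawn for covering
problems.

Our results leave three questions open. First, we do not handle arbitrary packing
programs: the number of rounds grows with $d$ and $\Delta$. Second, we need
polylogarithmically many rounds even for \name{Knapsack}, where a constant
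number suffices~\cite{KMN}, and we do not know which dynamic programs can be
simulated in a constant number of rounds. Third, we lose the ratio $\rho$ once in
each level of the recursion. Does a polynomial-size circuit of constant ratio
$1+\eps$ already imply a gap of $1+O(\eps)$ after polylogarithmically many
rounds?

\end{document}
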